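\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{}{\hspace*{\fill}$\diamond$\par\vspace{2mm}}
\newenvironment{xcase}[2]{\par\vspace{2mm}\noindent\textbf{Case #1.}
  \emph{#2}\par\nopagebreak\vspace{1mm}}
  {\hspace*{\fill}$\diamond$\par\vspace{2mm}}
\newcommand{\rc}{\mathit{rc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}

\title{\textbf{The rainbow connection number\\of highly connected graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Li and Liu conjectured that the edges of a $k$-connected graph with $n$
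  vertices can be coloured with $\lceil n/k\rceil$ colours so that any two
  vertices are joined by a path without a repeated colour. This is known
  for $k=2$. We prove that $\lceil n/k+\eps\rceil$ colours suffice whenever
  $k\geq K(\eps)\log n$. For almost all pairs $(n,k)$, this confirms the
  conjecture and determines the largest rainbow connection number exactly.
\end{abstract}

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{rainbow} if its edges have
pairwise different colours. The \emph{rainbow connection number} $\rc(G)$
of a connected graph $G$, defined by Chartrand et al.~\cite{CJMZ}, is the
smallest number of colours in an edge-colouring under which any two
vertices are joined by a rainbow path. It is at least the diameter of $G$.

For 2-connected graphs, the optimal bound in terms of the order was found
by Ekstein et al.~\cite{EHK} and by Li and Liu~\cite{LL} (see
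also~\cite{LLCMR}):

\begin{theorem}[\cite{EHK,LL}]\label{t:two}
  Every 2-connected graph $G$ with $n$ vertices has
  $\rc(G)\leq\lceil n/2\rceil$.
\end{theorem}

Both \cite{EHK} and \cite{LLCMR} raise the question whether $k$-connected
graphs satisfy a bound of the form $n/k+C$. Li and Liu proposed the precise
analogue of Theorem~\ref{t:two}:

\begin{conjecture}[\cite{LL}]\label{c:LL}
  Every $k$-connected graph $G$ with $n$ vertices has
  $\rc(G)\leq\lceil n/k\rceil$.
\end{conjecture}

The published bounds for general $k$ are $3n/(k+1)+3$, due to Chandran et
al.~\cite{CDRV}, and $(2+\eps)n/k+23/\eps^2$, due to Li et
al.~\cite{LLCMR}. Lo~\cite{Lo} obtained $n/k+O(1)$ for $k=3,4$ when the
diameter is $n/k-O(1)$. At the other end of the range, Caro et
al.~\cite{CLRTY} showed that minimum degree $n/2+\log_2n$ forces
$\rc(G)\leq2$.

We show that if the connectivity is at least logarithmic, then the
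conjecture holds up to an arbitrarily small error inside the ceiling:

\begin{theorem}\label{t:main}
  For every $\eps>0$ there is $K$ such that every $k$-connected graph $G$
  with $n$ vertices and $k\geq K\log n$ satisfies
  \[
    \rc(G)\leq\Bigl\lceil\frac nk+\eps\Bigr\rceil.
  \]
\end{theorem}

If the remainder of $n$ modulo $k$ lies between $2$ and $(1-\eps)k$, the
bound equals $\lceil n/k\rceil$ and is attained
(Corollary~\ref{c:exact}). The remainder does not matter unless the diameter
is within a constant of its largest possible value:

\begin{theorem}\label{t:diam}
  There is an absolute constant $K$ such that every $k$-connected graph $G$
  with $n$ vertices, $k\geq K\log n$ and diameter at most $n/k-K$ satisfies
  $\rc(G)\leq n/k$.
\end{theorem}

We do not prove Conjecture~\ref{c:LL} in full; the remaining cases are
described in Section~\ref{sec:sharp}. The proofs are divided according to
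the diameter. After the preparations in Section~\ref{sec:lemmas}, we treat
small diameter in Section~\ref{sec:small}, nearly maximum diameter in
Section~\ref{sec:large}, and the intermediate range in
Sections~\ref{sec:jumps} and~\ref{sec:middle}. The parts are combined in
Section~\ref{sec:proof}.

Several tools are borrowed. Random colourings of many short disjoint paths
are used in~\cite{CLRTY,CFMY}. Two-step dominating sets and the splitting
of a graph into edge-disjoint subgraphs come from Krivelevich and
Yuster~\cite{KY}. Edge-disjoint trees with separate palettes appear
in~\cite{KKS}. Lo~\cite{Lo} colours disjoint paths between a diametral pair
in opposite directions, and the periodic colouring of a cycle is basic to
the proofs of Theorem~\ref{t:two}.

We now fix the notation; see~\cite{BM} for Menger's theorem, the Fan Lemma
and undefined terms. Throughout, $G$ is a simple $k$-connected graph with
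$n$ vertices and diameter $D\geq2$, and
\[
  \nu=n/k,\qquad s=\nu-D+2 .
\]
We write $N(A)$ for the set of vertices with a neighbour in $A$. A
\emph{geodesic} is a shortest path. A ball of integer radius $r$ has at
least $\min\{n,rk+1\}$ vertices.

To join two vertices by a rainbow path, it is enough to find a connected
rainbow subgraph containing both. A colour is \emph{private} if it is used
on just one edge. Recolouring an edge with a private colour destroys no
rainbow subgraph. Edges whose colour is not specified get any colour already
in use. If $k\geq K\log n$ with $K$ large, then $k$ is large, and $n^{O(1)}$
events, each of probability $1-e^{-\Omega(k)}$, can hold simultaneously. The
symbol $\diamond$ closes a claim or a case.

\section{Lemmas on hubs, forests and levels}
\label{sec:lemmas}

\begin{lemma}\label{l:hubs}
  There is a set $Z\subseteq V(G)$ such that every vertex has at least $k/2$
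  neighbours in $N(Z)$, and $|N(Z')|\geq k|Z'|/2$ for all $Z'\subseteq Z$.
\end{lemma}
\begin{proof}
  Start with $Z=\emptyset$. While some vertex has fewer than $k/2$
  neighbours in $N(Z)$, add it to $Z$. Each added vertex has more than $k/2$
  neighbours adjacent to no earlier one.
\end{proof}

We fix $Z$ and call its elements \emph{hubs}. There are at most $2\nu$ hubs,
and every vertex is within distance 2 of one. For any two hubs at distance
at most 5, fix a geodesic between them, called a \emph{link}. If $P$ is a
path of length $m\geq1$, then hubs within distance 2 of its ends are joined
by a chain of at most $m$ links, through hubs within distance 2 of $P$.

\begin{lemma}\label{l:forests}
  For every integer $q\geq1$ and every $\delta>0$ there is $t$ with the
  following property. If $k$ and $\nu$ are large, then $G$ has $q$
  edge-disjoint spanning forests, each consisting of at most $t$ rooted
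  trees of depth at most $\delta\nu$, and each having a vertex cover of size
  $O(qn\log k/k)$.
\end{lemma}
\begin{proof}
  By the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tu}, a
  $k$-edge-connected graph has $\lfloor k/2\rfloor$ edge-disjoint spanning
  trees. Hence $G$ has $q$ edge-disjoint connected spanning subgraphs of
  minimum degree at least $k/(3q)$. Let $H$ be one of them.

  As roots, take a maximal set of vertices at pairwise distances more than
  $\delta\nu/4$ in $H$. Every third vertex of a geodesic has its own
  neighbourhood. So if there are two or more roots, the disjoint balls of
  radius $\delta\nu/8$ around them have $\Omega(\delta n/q)$ vertices each.
  Thus there are $O(1+q/\delta)$ roots.

  A graph of order $n$ and minimum degree $h$ has a dominating set of size
  at most $n(1+\ln(h+1))/(h+1)$ \cite[Theorem 1.2.2]{AS}. Therefore $V(H)$
  splits into $O(qn\log k/k)$ stars. Contract the stars, grow a
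  breadth-first forest from those containing a root, and expand them again.
  The resulting forest has depth at most $3\delta\nu/4+2$. It is covered by
  the centres of the stars and one end of each edge between two stars.
\end{proof}

Fix vertices $u,v$ at distance $D$. Put $f(x)=\dist(u,x)$, and let
$L_i=f^{-1}(i)$ be the \emph{level} with index $i$. The edges between $L_i$
and $L_{i+1}$ form \emph{step} $i$. For $0<i<D$ we have $|L_i|\geq k$, and
we call $|L_i|-k$ the \emph{excess} of $L_i$. Since
\begin{equation}\label{eq:excess}
  |L_0|+|L_D|+\sum_{0<i<D}(|L_i|-k)=(s-1)k,
\end{equation}
we have $s>1$, and any $m$ levels contain at most $(m+s)k$ vertices. A path
is \emph{monotone} if it has at most one vertex in each level. From any
vertex we can \emph{descend} to $u$ along a monotone path.

Fix $k$ internally disjoint $uv$-paths, the \emph{tracks}. A track is
\emph{straight} in a set of levels if it has exactly one vertex in each of
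them. The number of tracks that are not straight is at most the total excess
of these levels.

A \emph{run} is a maximal nontrivial subpath of a track all of whose edges
go up one level when the track is traversed from $u$ to $v$. The tracks have
total length at most $n+k$, and each has at least $D$ edges going up. So
there are at most $sk$ runs. The \emph{atoms} of $G$ are the runs and the
single edges lying in no run; they partition $E(G)$. A \emph{piece} of a
path is a maximal nontrivial subpath contained in one atom. A path is
\emph{tidy} if its pieces lie in different atoms.

\begin{lemma}\label{l:tidy}
  For every path $P$ there is a tidy path $P'$ with the same ends which uses
  only atoms used by $P$, has no more pieces than $P$, and has no more
  vertices than $P$ in any level.
\end{lemma}
\begin{proof}
  If two pieces lie in one run, replace the part of $P$ between its first
  and last vertex on that run by a subpath of the run. This decreases the
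  number of pieces. The new part is monotone, and the old part met every
  level that the new one meets. Repeat as long as possible.
\end{proof}

\section{Graphs of small diameter}
\label{sec:small}

\begin{proposition}\label{p:small}
  Let $0<\eta<1$. If $k$ and $\nu$ are sufficiently large in terms of $\eta$,
  and $D\leq(1-\eta)\nu$, then $\rc(G)\leq\nu$.
\end{proposition}
\begin{proof}
  Choose $\gamma>0$ small in terms of $\eta$, and then $c>0$ small in terms
  of $\eta$ and $\gamma$. Put $\rho=\gamma\nu$ and $\beta=\eta\rho/10^4$.

  \begin{claim}\label{cl:gain}
    There is a subgraph $S$ with $O_\eta(\nu)$ edges, coloured with at most
    $\nu/2$ colours, with the following property. For any distinct vertices
    $x,y$ and any family $\PP$ of $\lceil(1-c)k\rceil$ internally disjoint
    $xy$-paths, there is an $xy$-walk of length at most $(1-c)\nu$ composed
    of at most one rainbow path in $S$, at most two subpaths of members of
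    $\PP$, and at most four further edges.
  \end{claim}
  \begin{claimproof}
    Suppose first that some hub has at least $100\rho$ hubs within distance
    $\rho$. Run a breadth-first search along links from it until a set $Z'$
    of $\lceil100\rho\rceil$ hubs is reached. Let $S$ be the union of the
    links used, coloured injectively. Any two hubs of $Z'$ are within
    distance $10\rho$ in $S$, and $|N(Z')|\geq50\rho k$. Some path in $\PP$
    therefore has at most $(\nu-50\rho)/(1-c)\leq\nu-40\rho$ internal
    vertices outside $N(Z')$. If it meets $N(Z')$, replace the part between
    its first and last vertex in $N(Z')$ by two edges and a shortest path in
    $S$. The resulting walk has length at most $\nu-30\rho+4$.

    Now suppose that there is no such hub. Let $Y$ be a maximal set of hubs
    at pairwise distances more than $\beta$. Let $S$ consist of the links of
    a breadth-first forest on $Z$ grown from $Y$, together with a geodesic
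    for each pair in $Y$ at distance at most $\rho/10$. Every hub is within
    distance $5\beta$ of $Y$ in $S$.

    If $|Y|\geq2$, then each element of $Y$ has at least $\beta/20$ hubs
    within distance $\beta/2$, as one sees along a geodesic. Hence
    $|Y|=O(\nu/\beta)$, and only $O(1/\eta)$ elements of $Y$ lie within
    distance $0.6\rho$ of a given hub. It follows that $S$ has
    $O_\eta(\nu)$ edges, and that fewer than
    $O(\rho/\eta^2)\leq\nu/2$ of them lie within distance $\rho/2$ of a
    given hub. So we can colour $S$ greedily with at most $\nu/2$ colours
    in such a way that all its paths of length at most $\rho/4$ are rainbow.

    We may assume that all paths in $\PP$ are longer than $(1-c)\nu$. Their
    total length is at most $n+k$, so only $O(cn/\beta)$ of them are longer
    than $\nu+\beta$; discard these. The others cover all but
    $O(cn\nu/\beta)<\beta k/2$ vertices. Thus every vertex is within
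    distance $\beta$ of one of them.

    Choose vertices $x=w_0,w_1,\dots,w_m=y$ along a geodesic, with
    $m\leq21/\gamma$ and $d_i:=\dist(w_i,w_{i+1})\leq\rho/20$. Let $p_i$ be a
    vertex within distance $\beta$ of $w_i$ on some $P_i\in\PP$, with
    $p_0=x$ and $p_m=y$. Let $h_i$ be its distance from $x$ along $P_i$.
    Since $h_0=0$, $h_m>(1-c)\nu$ and $\sum d_i\leq(1-\eta)\nu$, there is $i$
    with
    \[
      h_{i+1}-h_i\geq d_i+\eta\rho/25 .
    \]
    From each of $p_i,p_{i+1}$, go to a hub along at most two edges, and
    then to $Y$ along at most $5\beta$ edges of $S$. The two elements of $Y$
    so reached are at distance at most $d_i+13\beta\leq\rho/10$. Hence the
    two hubs are joined in $S$ by a path of length at most
    $d_i+23\beta\leq\rho/4$, which is rainbow. Adding the part of $P_i$
    before $p_i$ and the part of $P_{i+1}$ after $p_{i+1}$, we get a walk of
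    length at most $\nu+25\beta-\eta\rho/25\leq(1-c)\nu$.
  \end{claimproof}

  Apply Lemma~\ref{l:forests} with $\delta=c/10$ and with $q$ so large that
  two of the forests, $T_1$ and $T_2$, together contain at most $c\nu/10$
  edges of $S$. Let $U$ be a vertex cover of $S\cup T_1\cup T_2$ of size
  $o(n)$, where $o(\cdot)$ refers to $k\to\infty$.

  Process the at most $t^2$ pairs of distinct vertices consisting of a root
  of $T_1$ and a root of $T_2$. Among $k$ internally disjoint paths joining
  the pair, all but at most $ck$ have at most $|U|/(ck)=o(\nu)$ internal
  vertices in $U$. Apply Claim~\ref{cl:gain} to these paths. Call the edges
  of the resulting walk outside its rainbow path in $S$ \emph{outer}. Give
  private colours to the $o(\nu)+O(1)$ outer edges that meet $U$, and then
  add the vertices of the walk to $U$, which keeps $|U|=o(n)$.

  Also give private colours to the edges of $S$ in $T_1\cup T_2$. In all, we
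  have used at most $c\nu/5$ private colours. Colour the other edges of
  $T_1$ and $T_2$ by depth, with two new palettes of at most $c\nu/10$
  colours each.

  Extend the palette of $S$ to a palette of $\lfloor(1-c)\nu\rfloor$
  colours. An uncoloured outer edge belongs to only one walk, so we can
  colour these edges from this palette to make every walk rainbow. For any
  vertices $x,y$, the path from $x$ to its root in $T_1$, the path from $y$
  to its root in $T_2$ and the walk between the roots form a connected
  rainbow subgraph. Fewer than $\nu$ colours are used.
\end{proof}

\section{Graphs of nearly maximum diameter}
\label{sec:large}

\begin{proposition}\label{p:large}
  For all $0<\eps<1$ and $s_0$ there is $K$ such that if $s\leq s_0$ and
  $k\geq K\log n$, then $\rc(G)\leq\lceil\nu+\eps\rceil$.
\end{proposition}
\begin{proof}
  Put $d=\lceil\nu+\eps\rceil$. In this proof, implicit constants depend on
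  $\eps$ and $s_0$ only. A tidy path $x_0\dots x_m$ is \emph{$M$-regular} if
  $m\leq d$, it has at most $M$ pieces, and there is an integer $i_0$ such
  that for every $j$, the number $i_0+j$ is within $M$ of one of
  \[
    f(x_j),\qquad -f(x_j),\qquad 2D-f(x_j).
  \]
  We shall find $M=O(1)$ such that any two nonadjacent vertices are joined
  by $\Omega(k)$ $M$-regular paths, no two of which use the same atom.

  Let us first see that this suffices. Let $W$ be the set of integers within
  $M+2$ of $0$ or $2D$. For each atom, independently, choose
  $\sigma\in\{1,-1\}$ and $\omega\in W$ uniformly at random. Give each edge
  $zz'$ of the atom the colour
  \[
    \sigma\cdot\min\{f(z),f(z')\}+\omega \pmod d .
  \]
  The edges of a piece $x_j\dots x_{j'}$ of an $M$-regular path receive
  $j'-j$ consecutive colours. By the definition applied to a middle vertex
  of the piece, some choice of $(\sigma,\omega)$ makes these colours
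  $i_0+j+1,\dots,i_0+j'$, in some order. So the path is rainbow with
  probability at least $(2|W|)^{-M}$. A given pair then fails to be joined
  with probability $e^{-\Omega(k)}$, and the proposition follows.

  Fix nonadjacent $x,y$ with $f(x)\leq f(y)$, and put $\theta=\eps/1000$.
  For an integer $w\geq s_0+4$, consider the levels whose index is within
  $w$ of one of $0,f(x),f(y),D$. They form at most four maximal intervals,
  the \emph{zones}. The other levels form a \emph{lower gap} below $f(x)$, a
  \emph{middle gap} between $f(x)$ and $f(y)$, and an \emph{upper gap} above
  $f(y)$. Let these have $\lambda_1,\lambda_2,\lambda_3\geq0$ levels,
  respectively. A level of a zone next to a nonempty gap is a \emph{border}.
  Let $e$ be the total excess of the borders.

  \begin{claim}\label{cl:w}
    There is $w=O(1)$ such that $e\leq\theta k/w$ and one of the following
    holds:
    \begin{enumerate}[\quad(a)]
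    \item $|\lambda_1-\lambda_3|\geq90w$,
    \item $|\lambda_1-\lambda_3|\leq w$, and $\lambda_1,\lambda_3$ are both
      zero or both at least $90w^2/\theta$.
    \end{enumerate}
  \end{claim}
  \begin{claimproof}
    Fix integers $s_0+4\leq w_0<\dots<w_8$ with
    $w_{i+1}\geq100w_i^2/\theta$ and
    $\sum_{w_i\leq w\leq w_{i+1}}1/w>6s_0/\theta$. For some even $i\leq6$,
    none of the numbers $f(x)$, $D-f(y)$ and $|f(x)+f(y)-D|$ lies in
    $(w_i,w_{i+2}]$. The borders have indices among $w$, $f(x)\pm w$,
    $f(y)\pm w$ and $D-w$, so by~\eqref{eq:excess} the sum of $e$ over all
    $w$ is at most $6s_0k$. Hence $e\leq\theta k/w$ for some
    $w\in[w_i,w_{i+1}]$. Each of the three numbers is now at most $w$ or
    more than $100w^2/\theta$. Since $\lambda_1=\max\{0,f(x)-2w-1\}$ and
    $\lambda_3=\max\{0,D-f(y)-2w-1\}$, we get (a) or (b).
  \end{claimproof}

  Call a track \emph{good} if it is straight in the borders. There are at
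  least $k-e$ good tracks. Each crosses every nonempty gap once and has no
  other vertex in it. Let $G^*$ be the union of the good tracks and the
  subgraphs induced by the zones.

  \begin{claim}\label{cl:menger}
    There are $k-8e$ internally disjoint $xy$-paths in $G^*$.
  \end{claim}
  \begin{claimproof}
    We may assume that some gap is nonempty, since otherwise $G^*=G$. Let
    $Y$ be a set of fewer than $k-8e$ vertices other than $x,y$. Take
    vertices $u',v'\notin Y$ in the lowest and the highest zone,
    respectively, not lying in a border. They exist because
    $|L_1|,|L_{D-1}|\geq k$.

    A $k$-fan from $u'$ to the border of its zone stays in the zone and
    misses at most $e$ vertices of the border. The same holds for $v'$.
    Joining the fans by good tracks, we get at least $k-3e$ internally
    disjoint $u'v'$-paths in $G^*$. Thus all possible choices of $u'$ and
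    $v'$ lie in one component of $G^*-Y$.

    Neither $x$ nor $y$ lies in a border. If $x$ lies in a zone other than
    the lowest and the highest, take a $k$-fan from $x$ to the two borders
    of that zone. At most $4e$ vertices of each border are off the
    $u'v'$-paths, so at least $k-8e$ paths of the fan end on them. Extend
    those ending in the lower border to $u'$, and the others to $v'$. The
    extended paths share only $x,u',v'$, so one of them avoids $Y$. The same
    applies to $y$. Hence $Y$ does not separate $x$ from $y$, and Menger's
    theorem applies.
  \end{claimproof}

  If the middle gap is nonempty, each of these $k-8e$ paths crosses it an
  odd number of times, so at most $4e$ cross it more than once. Discard
  those, and let $\PP$ be the family of the remaining paths. Suppose that
  $P\in\PP$ crosses the lower gap $2a_P$ times and the upper gap $2b_P$
  times (zero times if the gap is empty). Then $\sum a_P\leq k/2$ and
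  $\sum b_P\leq k/2$.

  Mark one vertex of each track in each level of each gap. This leaves $kR$
  vertices of $G$ unmarked, where
  $R=\nu-\lambda_1-\lambda_2-\lambda_3\leq7w$. If $P$ has $r_P$ unmarked
  internal vertices, then $\sum r_P\leq kR$, and the number of internal
  vertices of $P$ is $\nu+\Delta_P$, where
  \[
    \Delta_P=(2a_P-1)\lambda_1+(2b_P-1)\lambda_3+r_P-R .
  \]

  \begin{claim}\label{cl:short}
    There are $\Omega(k)$ paths $P\in\PP$ with $a_P+b_P\leq1$, $r_P=O(1)$
    and $\Delta_P<\eps$.
  \end{claim}
  \begin{claimproof}
    Suppose that (a) holds, say $\lambda_3-\lambda_1\geq90w$; the other case
    is symmetric. At most $k/2$ paths have $b_P\geq1$, at most $k/4$ have
    $a_P\geq2$, and at most $k/10$ have $r_P>10R$. At least $k/10$ paths
    remain, and they satisfy $\Delta_P\leq-90w+9R<0$.

    Suppose that (b) holds. If $\lambda_1=\lambda_3=0$, put $\PP'=\PP$.
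    Otherwise, let $k_0$ be the number of paths with $a_P=b_P=0$. If
    $k_0\geq\theta k/w$, then at least half of them have
    $r_P\leq14w^2/\theta$ and so $\Delta_P<0$, and we are done. If not, let
    $\PP'$ consist of the paths with $a_P+b_P=1$. As $\sum(a_P+b_P)\leq k$,
    at most $k_0+12e$ paths have $a_P+b_P\geq2$.

    In either case $k-|\PP'|\leq26\theta k/w$, and for $P\in\PP'$,
    \[
      \Delta_P=(a_P-b_P)(\lambda_1-\lambda_3)+r_P-R\geq-8w .
    \]
    Since $|\sum_{\PP'}(a_P-b_P)|\leq k-|\PP'|$, we have
    \[
      \sum_{P\in\PP'}\Delta_P\leq(k-|\PP'|)(w+R)\leq208\,\theta k
      \leq\frac\eps2\,|\PP'| .
    \]
    Consequently, a proportion at least $\eps/(16w+2)$ of the paths in
    $\PP'$ have $\Delta_P<\eps$, and these have $r_P\leq8w+1$.
  \end{claimproof}

  A path given by Claim~\ref{cl:short} has fewer than $\nu+\eps$ internal
  vertices, so its length is at most $d$. It has $O(1)$ vertices in the
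  zones, and each of its crossings of a gap has $O(1)$ edges outside runs.
  So it has $O(1)$ pieces. Each atom is used by $O(1)$ paths of $\PP$,
  because it has $O(1)$ edges in the zones and meets at most three
  crossings. We can therefore select $\Omega(k)$ of these paths so that no
  two use the same atom.

  Replace each selected path $P$ by the tidy path $P'$ of
  Lemma~\ref{l:tidy}. Inside a gap, $P'$ follows a good track or a single
  run, so it crosses every gap that it enters. Comparing the numbers of
  vertices of $P'$ and $P$ in each level, we find three possibilities:
  \begin{itemize}
  \item $P'$ reaches $L_w$ across the lower gap and has length at most
    $f(x)+f(y)+O(1)$,
  \item $P'$ reaches $L_{D-w}$ across the upper gap and has length at most
    $2D-f(x)-f(y)+O(1)$,
  \item $P'$ enters neither of these gaps and has length at most
    $f(y)-f(x)+O(1)$.
  \end{itemize}
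  Since $f$ changes by at most 1 along an edge, $P'$ is $O(1)$-regular, with
  $i_0=-f(x)$ in the first case and $i_0=f(x)$ in the other two.
\end{proof}

\section{Jumps and bypasses}
\label{sec:jumps}

In this section and the next, $s_0\leq s\leq\eta\nu$ and $k\geq K\log n$. The
constants $s_0$, $1/\eta$ and $K$ are chosen last and are large compared with
all other constants, including the implicit ones.

An index $i$, or the level $L_i$, is \emph{thin} if $30<i<D-30$ and the
levels $L_{i-30},\dots,L_{i+30}$ have total excess at most $k/100$.
Otherwise it is \emph{thick}. By~\eqref{eq:excess}, there are $O(s)$ thick
levels.

\begin{lemma}\label{l:thin}
  Let $L_i$ be thin.
  \begin{enumerate}[\quad(i)]
  \item Among any three vertices of $L_i$, some two are at distance at most
    4. Hence $L_i$ is covered by two balls of radius 4 centred in $L_i$, and
    a geodesic has at most 18 vertices in $L_i$.
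  \item Given at least $0.9k$ tracks straight in $L_{i-1},L_i,L_{i+1}$, every
    vertex of $L_i$ has neighbours on at least $k/5$ of them.
  \item There are $O(1)$ hubs within distance 25 of $L_i$, and every vertex
    of $L_i$ has $\Omega(k)$ common neighbours with some hub.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Three disjoint balls of radius 2 would put more than $6k$ vertices in
  five levels, which have at most $5.01k$. (ii) At most $0.31k$ vertices of
  the three levels are off these tracks, and $0.69k/3>k/5$. Part (iii)
  follows from Lemma~\ref{l:hubs}.
\end{proof}

Let $Z_0$ be the set of hubs within distance 2 of a thick level. Choose a
spanning forest of the graph that the links define on $Z_0$, and let $T_0$ be
the union of $Z_0$ and the links of this forest. Suppose that $X$ is a union
of $O(s)$ levels including all the thick ones. Let $T(X)$ be obtained from
$T_0$ by adding the hubs within distance 2 of $X$, and all links between two
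such hubs that are not both in $Z_0$.

By Lemmas~\ref{l:hubs} and~\ref{l:thin}(iii), $T(X)$ has $O(s)$ vertices and
edges. The hubs within distance 2 of a component $Q$ of $G[X]$ all lie in one
component of $T(X)$, which we denote by $T_Q$. In particular,
\begin{equation}\label{eq:comp}
  \text{any two vertices of $Q$ are at distance $O(s)$ in $G$.}
\end{equation}

In Section~\ref{sec:middle} we colour certain edges, called \emph{reserved},
by explicit rules. It will be clear from the construction that they are
contained in the union of
\begin{enumerate}[\quad(R1)]
\item $T_0$ and $O(1)$ geodesics, and
\item a subgraph of maximum degree $O(1)$ whose vertices are all within
  distance 20 of thin levels.
\end{enumerate}
A vertex $x$ \emph{can jump} to a set $W$ if $x\in W$, or if there are
$\Omega(k)$ edge-disjoint paths of length at most 2 from $x$ to $W$ without
reserved edges.

\begin{lemma}\label{l:jump}
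  A vertex of a thin level can jump to any set containing $\Omega(k)$ of its
  neighbours, and to any vertex with which it has $\Omega(k)$ common
  neighbours. For $X$ as above, every vertex of a component $Q$ of $G[X]$
  can jump to $T_Q$.
\end{lemma}
\begin{proof}
  A vertex within distance 2 of a thin level is incident with $O(1)$
  reserved edges. This proves the first statement and, by
  Lemma~\ref{l:thin}(iii), the second one for thin levels.

  Let $x\in Q$ lie in a thick level. A vertex of $T_0$ within distance 1 of
  $x$ is within distance 2 of a hub in its component of $T_0$. That hub is
  within distance 5 of every hub within distance 2 of $x$, so the vertex
  belongs to $T_Q$. We may thus assume $x\notin T_0$. Take at least $k/2$
  paths $xwz$ with distinct vertices $w$ and with $z\in Z_0$, and stop each
  at its first vertex in $T_0$. They are edge-disjoint and contain no edge
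  of $T_0$. A geodesic meets the edges of $O(1)$ of them. So does the
  subgraph in (R2), since by Lemma~\ref{l:thin}(iii) it contains only $O(1)$
  hubs within distance 2 of $x$.
\end{proof}

We colour the unreserved edges at random with eight new colours, divided into
four pairs. We will need only $O(n)$ jumps, so we may assume that each of
them can be made along a rainbow path in each of the four pairs of colours.
Thus \emph{a rainbow subgraph may include any four jumps}.

Let $\ell$ be a large constant. A \emph{block} is a monotone path of length
$\ell$ in thin levels such that these levels and the two adjacent ones have
total excess at most $k/100$. A \emph{bypass} of a block is a walk between
its ends which consists of $\ell$ track edges, one in each step of the block,
and at most 14 further edges, called \emph{connectors}.

\begin{lemma}\label{l:bypass}
  Let $b_0\dots b_\ell$ be a block. Let $P$ and $P'$ be tracks which are
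  straight in its levels and the two adjacent ones, and contain a neighbour
  of $b_0$ and of $b_\ell$, respectively. Then the block has a bypass whose
  track edges lie on $P\cup P'$.
\end{lemma}
\begin{proof}
  Let $p_i$ and $p'_i$ be the vertices of $P$ and $P'$ in the level of
  $b_i$. Then $\dist(b_0,p_0)\leq2$ and $\dist(b_\ell,p'_\ell)\leq2$, so it
  suffices to find $i$ with $\dist(p_i,p'_i)\leq10$. If there is none, then
  by Lemma~\ref{l:thin}(i) each $b_i$ is within distance 4 of exactly one of
  $p_i,p'_i$. For some $i$ we then have $\dist(b_i,p_i)\leq4$ and
  $\dist(b_{i+1},p'_{i+1})\leq4$. This gives $\dist(p_i,p'_i)\leq10$, a
  contradiction.
\end{proof}

We use bypasses to save colours, in the following setting.
\begin{itemize}
\item The \emph{pool} is a subgraph with $m=O(s)$ edges, all with different
  colours. The \emph{spine} is a set of other edges, contained in $O(1)$
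  geodesics and coloured with at most $D+1$ other colours.
\item There are $t=O(1)$ \emph{frames}, which are subgraphs of the coloured
  graph, each using at most $D+s/10$ colours.
\item There are $q=\lceil(m+1)/\ell\rceil$ disjoint \emph{selected sets} of
  $\ell$ spine colours. The edges with colours in a selected set form the
  union of at most four rainbow blocks, whose levels contain no vertex of
  the pool.
\end{itemize}
A rainbow path in a frame is \emph{admissible} if, for each selected set, its
edges with colours in that set are either absent or form one of the blocks.
The constant $\ell$ is chosen large compared with $t$ and $m/s$.

\begin{lemma}\label{l:recolour}
  The pool, the spine and $t$ bypasses of each block can be recoloured so
  that the ends of every admissible path are joined by a rainbow path, and
  the edges of the pool still have different colours. This takes a palette
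  $\Lambda$ of $\lfloor D+s/10\rfloor$ colours and at most $s/100$ private
  colours.
\end{lemma}
\begin{proof}
  For each frame and each block, choose a bypass so that all their track
  edges are distinct and lie outside the pool and the spine. This can be
  done greedily by Lemmas~\ref{l:thin}(ii) and~\ref{l:bypass}: each end of
  the block has neighbours on $\Omega(k)$ suitable tracks, and only $O(1)$
  edges in its levels must be avoided.

  Erase the colours in the selected sets. At most $D$ colours remain; extend
  them to a palette $\Lambda$. For each frame, map the erased colours that
  occurred in it injectively to colours of $\Lambda$ that do not occur in
  it. For each block contained in the frame, colour the track edges of the
  frame's bypass, step by step, with the images of the colours of the block.
  Finally, give private colours to the at most $56tq\leq s/100$ connectors.
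  An admissible path stays rainbow when its blocks are replaced by the
  bypasses of its frame.
\end{proof}

The proof allows us to take the bypasses of a block from any prescribed family
of suitable tracks, provided that each end of the block has neighbours on
$\Omega(k)$ of them.

Finally, put $\mu=\lfloor s/100\rfloor$. The vertices of a connected graph
with $O(s)$ edges can be covered by $O(1)$ connected subgraphs with at most
$\mu$ edges each, obtained by cutting up a closed walk that uses each edge
twice. We call these subgraphs \emph{patches}.

\section{The intermediate range}
\label{sec:middle}

\begin{proposition}\label{p:middle}
  There are absolute constants $\eta>0$, $s_0$ and $K$ such that if
  $s_0\leq s\leq\eta\nu$ and $k\geq K\log n$, then $\rc(G)\leq\nu$.
\end{proposition}
\begin{proof}
  By~\eqref{eq:comp}, there is an absolute constant $K_1\geq1$ with the
  following property. If no thin index lies strictly between $i$ and $i'$,
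  then vertices in one component of the subgraph induced by
  $L_{i-4},\dots,L_{i'+4}$ are at distance at most $K_1s$ in $G$. A constant
  $K_2$, depending only on $K_1$, will be specified in Case~1. Let $I$ be the
  set of thin indices in $[K_2s,D-K_2s]$.

  \begin{xcase}{1}{For some $j\in I$, any two vertices of $L_j$ are at
      distance at most $K_1s$.}
    We use frames for pairs of vertices near opposite ends of $G$, and
    tracks for all other pairs.

    Choose thin indices $a,b$ such that $a$ and $D-b$ are at least
    $(K_2+1)s$ and are $O(s)$. Cover $L_a$ by balls of radius 4 around two
    of its vertices $\alpha$, and $L_b$ by such balls around two of its
    vertices $\beta$. For each of the four pairs, let $R_{\alpha\beta}$ be a
    tidy $\alpha\beta$-geodesic; it exists by Lemma~\ref{l:tidy}.

    Let $X'$ be the union of the thick levels and the levels with index at
    most $a$ or at least $b-1$. The levels with index at most $a$ lie in one
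    component $Q$ of $G[X']$. Those with index at least $b$ lie in one
    component $Q'$, since from any of their vertices we can descend to
    $L_b$, move to a straight track and follow it to $v$.

    Cover $T_Q$ and $T_{Q'}$ by patches. In each patch of $T_Q$ that has a
    vertex below $L_a$, choose such a vertex $p$. In each patch of $T_{Q'}$
    that has a vertex above $L_b$, choose such a vertex $p'$. A
    $pp'$-geodesic meets $L_a$ and later $L_b$, so for some $\alpha,\beta$,
    \[
      \dist(p,\alpha)+\dist(\alpha,\beta)+\dist(\beta,p')\leq D+16 .
    \]
    The frame of the pair $(p,p')$ consists of the two patches,
    $R_{\alpha\beta}$, a $p\alpha$-geodesic and a $\beta p'$-geodesic. It has
    at most $D+16+2\mu\leq D+s/10$ edges. Let $\Pi$ be the union of $T(X')$
    and all these $p\alpha$- and $\beta p'$-geodesics. By~\eqref{eq:comp},
    $\Pi$ has $O(s)$ edges, and hence at most $sk$.

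    A track is \emph{clean} in an interval of levels if it is straight
    there and its segment there contains no edge of $\Pi$ or of any
    $R_{\alpha\beta}$. A \emph{tube} is an interval of thin indices in which
    at least $0.9k$ tracks are clean. Every single thin index is a tube. Take
    $\{j\}$ as a tube, and split each maximal interval of other thin indices
    into tubes, greedily from below.

    \begin{claim}\label{cl:tubes}
      There are $O(s)$ tubes, with an absolute implicit constant.
    \end{claim}
    \begin{claimproof}
      If a tube $[i,i']$ is not the last one in its interval, then more than
      $0.1k$ tracks are not clean in $[i,i'+1]$. By Lemma~\ref{l:thin}(i), at
      most 72 tracks meet some $R_{\alpha\beta}$ in $L_i$. Each of the other
      tracks that is not clean has, within $[i,i'+1]$, a second vertex in
      some level, an edge of $\Pi$, or the lowest vertex of a piece of some
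      $R_{\alpha\beta}$ lying in a run. The total numbers of these objects
      are at most $sk$, $sk$ and $4sk$, the last because the geodesics are
      tidy. Each object is counted for at most two tubes.
    \end{claimproof}

    A tube $[i,i']$ is \emph{long} if $i'-i\geq10$. Its \emph{mouths} are
    $L_{i+1}$ and $L_{i'-1}$. In each long tube, give the segment of each
    clean track a random \emph{type} from $\{0,\dots,6\}$. By
    Lemma~\ref{l:thin}(ii) and Chernoff's bound, we may assume that each
    vertex in or between the mouths has neighbours on $\Omega(k)$ segments
    of every type.

    Let $X$ be the union of all levels except those with index in
    $[i+3,i'-3]$ for a long tube $[i,i']$. It consists of $O(s)$ levels. Let
    $F$ be the union of:
    \begin{enumerate}[\quad(F1)]
    \item $T(X)$;
    \item a geodesic between any two hubs within distance 2 of $L_j$;
    \item for each mouth, each hub $z$ within distance 2 of it and each
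      nonzero type, a path of length at most 4 from $z$ to the vertex in
      this mouth of some segment of that type, and a path of length at most
      2 from the vertex of this segment in the opposite mouth to a hub.
    \end{enumerate}
    By Claim~\ref{cl:tubes}, $F$ has $O(s)$ edges, with a constant depending
    only on $K_1$. We choose $K_2$ so that $\varphi:=|E(F)|+2\leq K_2s$.

    \begin{claim}\label{cl:crude}
      For each $\tau\in\{0,j,D\}$ there is a hub $o_\tau$ such that, for
      every nonzero type, every vertex $x$ is joined to $o_\tau$ by at most
      two jumps, edges of $F$, and edges of segments of that type. Among the
      last, for each $r$ there is at most one edge whose farther end is $r$
      levels from $L_\tau$, and there is none with $r>|f(x)-\tau|+1$.
    \end{claim}
    \begin{claimproof}
      Let $o_0$, $o_j$, $o_D$ be hubs within distance 2 of $u$, $L_j$, $v$,
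      respectively. Deleting the levels strictly between the mouths of each
      long tube leaves intervals of levels, which we call \emph{stretches}.
      Each vertex of a stretch is connected in $G[X]$ to both ends of the
      stretch, these being mouths, $u$ or $v$. Indeed, descend to the lower
      mouth, move to a clean track, and follow it until it reaches the upper
      mouth or $v$. In the lowest stretch, descend to $u$ and use any track.

      If $x$ lies in a stretch, it jumps to the component of $T(X)$ given by
      Lemma~\ref{l:jump}. This component contains hubs within distance 2 of
      both ends of the stretch. Using (F3), we cross the next long tube
      towards $L_\tau$ along one segment, and arrive at a hub within distance
      2 of the next stretch. We repeat this until we reach the stretch
      containing $L_\tau$. There (F1) and (F2) lead to $o_\tau$.

      If $x$ lies strictly between the mouths of a long tube, it first jumps
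      to a neighbour on a segment of the given type, and follows this
      segment to the mouth facing $L_\tau$. We then continue as before.
    \end{claimproof}

    The pool consists of $\Pi$, $F$, and every edge of each $R_{\alpha\beta}$
    other than those which are its only edge in some step between $L_a$ and
    $L_b$. It has $O(s)$ edges, since $R_{\alpha\beta}$ has length at most
    $D$ and $b-a=D-O(s)$. The other edges of the four geodesics form the
    spine, and a spine edge in step $i$ gets colour $i$. Every frame is
    rainbow.

    Divide the steps between $L_a$ and $L_b$ into consecutive groups of
    $\ell$, ignoring a remainder. All but $O(s)$ groups lie between the
    mouths of a long tube, have no pool vertex in their levels, and meet the
    excess condition for blocks. In such a group, each $R_{\alpha\beta}$
    forms a block. As $s\leq\eta\nu$, we can select $q$ such groups. Every
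    path in a frame between its two patches is admissible. Apply
    Lemma~\ref{l:recolour}, with bypasses along segments of type 0.

    Let $D'=D-|E(F)|$, and label by $1,\dots,D'$ some colours of $\Lambda$
    that do not occur on $F$. Assign two nonzero types to each
    $\tau\in\{0,j,D\}$. Consider an uncoloured edge of a segment of one of
    these types, with its farther end $r\leq D'$ levels from $L_\tau$. Give
    it colour $r$ for the first type and $D'+1-r$ for the second. By
    Claim~\ref{cl:crude}, vertices $x,y$ are joined by a rainbow path if
    \[
      |f(x)-\tau|+|f(y)-\tau|\leq D-\varphi
    \]
    for some $\tau\in\{0,j,D\}$.

    Suppose that this fails for all three values, and let $f(x)\leq f(y)$.
    From $\tau=0$ and $\tau=D$ we get $|f(x)+f(y)-D|<\varphi$. Hence
    \[
      |f(x)+f(y)-2j|<D-2K_2s+\varphi\leq D-\varphi .
    \]
    The failure for $\tau=j$ now implies $f(y)-f(x)>D-\varphi$. So $x$ jumps
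    to a vertex of $T_Q$ below $L_a$, and $y$ jumps to a vertex of $T_{Q'}$
    above $L_b$. These two vertices are the ends of an admissible path.
    Thus all pairs are joined by rainbow paths.
  \end{xcase}

  \begin{xcase}{2}{For every $i\in I$, some two vertices of $L_i$ are at
      distance more than $K_1s$.}
    By Lemma~\ref{l:thin}(i), the balls of radius 4 around these two
    vertices split $L_i$ into two \emph{clusters}. By
    Lemma~\ref{l:thin}(ii), each cluster contains vertices of at least $k/5$
    tracks that are straight around $L_i$.

    Consider two vertices of one cluster. The other cluster and its at least
    $k$ outside neighbours form a set of at least $1.2k$ vertices in
    $L_{i-1}\cup L_i\cup L_{i+1}$, none adjacent to either of the two
    vertices. These therefore have at least $2k-(3.01k-1.2k)=0.19k$ common
    neighbours. So a vertex can jump to any vertex of its cluster.

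    Let $a=\min I$ and $b=\max I$. If $i<i'$ are consecutive in $I$, then by
    the choice of $K_1$, the clusters of $L_i$ lie in two different
    components of the subgraph induced by $L_{i-4},\dots,L_{i'+4}$. The same
    holds for $L_{i'}$. Every vertex of $L_i\cup\dots\cup L_{i'}$ descends to
    a cluster of $L_i$. It follows that $L_a\cup\dots\cup L_b$ splits into two
    \emph{sides} with no edges between them, each containing one cluster of
    every $L_i$ with $i\in I$.

    \begin{claim}\label{cl:cycle}
      There is a cycle $C$ which meets every cluster, and in which distances
      are the same as in $G$.
    \end{claim}
    \begin{claimproof}
      A closed walk crosses each edge cut an even number of times. So the
      parity of the number of its edges in a given side and a given step
      between $L_a$ and $L_b$ depends on neither the side nor the step. Call
      the walk \emph{winding} if this number is odd. Two straight tracks
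      through different clusters of $L_a$ form a winding cycle. Let $C$ be a
      shortest one; it meets every cluster. If two of its vertices were
      closer in $G$ than in $C$, a geodesic between them would form a
      shorter winding closed walk with one of the two arcs. That walk would
      contain a winding cycle, a contradiction.
    \end{claimproof}

    In particular, $|C|\leq2D+1$, and $C$ is a union of three geodesics.
    Since $|I|=D-O(s)$, all but $O(s)$ vertices of $C$ lie in levels $L_i$,
    $i\in I$, containing exactly two vertices of $C$. Every vertex of a
    cluster is within distance 8 of $C$.

    Let $X$ be the union of the levels with index outside $I$. Each component
    of $G[X]$ is adjacent to a cluster, so each component of $T(X)$ contains
    a hub within distance 3 of a cluster. Join this hub to $C$ by a path of
    length at most 11, and let $T$ be the union of $T(X)$ and these paths.

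    Contract $C$ in the connected graph $T\cup C$ and cover the result by
    patches, including the contracted vertex alone as one patch. A patch
    containing this vertex is \emph{anchored}; in $G$, each of its vertices
    is joined to $C$ within the patch. In each other patch choose a vertex,
    its \emph{terminal}.

    \begin{claim}\label{cl:legs}
      For each terminal $p$ there are $O(1)$ geodesics of length $O(s)$,
      called \emph{legs}, which start at $p$ and meet $C$ only in their last
      vertex, with the following property. For every vertex $y$, some leg,
      of length $h$ and with last vertex $c$, satisfies
      \[
        h+\dist(c,y)\leq\max\{\dist(p,y),D/2\}+3\mu .
      \]
    \end{claim}
    \begin{claimproof}
      By~\eqref{eq:comp}, there is a constant $K_3$ such that every geodesic
      of length at least $K_3s$ meets a cluster within distance $K_3s$ of its
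      first vertex. Let $M$ be the set of vertices of $C$ within distance
      $K_3s+8$ of $p$. It is nonempty, and by Claim~\ref{cl:cycle} it lies in
      an arc of length $O(s)$. Choose $O(1)$ vertices of $M$ such that all of
      $M$ is within distance $\mu$ of them. Take a geodesic from $p$ to each,
      and stop it at its first vertex on $C$. These are the legs.

      If $\dist(p,y)\geq K_3s$, then a $py$-geodesic passes within distance
      $\mu+8$ of a chosen vertex. The corresponding leg satisfies
      $h+\dist(c,y)\leq\dist(p,y)+2(\mu+8)$. Otherwise every leg satisfies
      $h+\dist(c,y)=O(s)\leq D/2$.
    \end{claimproof}

    For two terminals $p,p'$, apply the claim first to $p$ with $y=p'$, and
    then to $p'$ with $y=c$. We get two legs which, together with a shortest
    arc of $C$ between their last vertices, have total length at most
    $D+6\mu$.

    The pool consists of $T$ and the legs, without the edges of $C$. The
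    spine is $C$. Number its edges consecutively from 1 and colour them by
    their numbers modulo $\lceil|C|/2\rceil$. Every arc of length at most
    $|C|/2$ is then rainbow. The frames are all subgraphs of the following
    three kinds:
    \begin{itemize}
    \item $C$ together with two anchored patches;
    \item an anchored patch, a patch with terminal $p$, a leg from $p$ of
      length $h$, and an arc of $C$ of length
      $\min\{\lfloor|C|/2\rfloor,D+3\mu-h\}$ starting at the last vertex of
      the leg;
    \item two patches with terminals, together with the two legs and the arc
      found above.
    \end{itemize}
    Each frame uses at most $D+8\mu+1\leq D+s/10$ colours. By
    Claim~\ref{cl:legs}, any two vertices of $T\cup C$ are connected within
    some frame by pool edges and one arc of length at most $|C|/2$.

    Divide the colours $1,\dots,\lfloor|C|/2\rfloor$ into consecutive groups
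    of $\ell$, ignoring a remainder. Each group appears on two arcs. For all
    but $O(s)$ groups, both arcs lie in levels $L_i$, $i\in I$, containing
    exactly two vertices of $C$ and no pool vertex, and both meet the excess
    condition for blocks. Such an arc stays in one side and is therefore
    monotone, so it is a block. Select $q$ such groups and apply
    Lemma~\ref{l:recolour}. Call a vertex of $T\cup C$ \emph{served} if it is
    not an internal vertex of a selected block. Any two served vertices are
    the ends of an admissible path, and so are joined by a rainbow path.

    For each selected block choose two further bypasses, with uncoloured and
    distinct track edges. Colour their track edges injectively with two new
    sets of $\ell$ colours, using the same two sets for all blocks. Give
    private colours to their connectors, of which there are at most
    $56q\leq s/100$.

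    A vertex of $X$ jumps to $T(X)$, whose vertices are served. Any other
    vertex $x$ lies in a cluster. If this cluster contains a served vertex of
    $C$, then $x$ jumps to it. If not, the cluster contains an internal
    vertex of a selected block. The track edges of the two extra bypasses lie
    in the same side as the block. So $x$ can jump to either of these
    bypasses and follow it to an end of the block, which is served. For a
    pair $x,y$, we use the first extra bypass for $x$ and the second for $y$.
    Thus all pairs are joined by rainbow paths.
  \end{xcase}

  In both cases the reserved edges are as in (R1) and (R2). Including the
  eight colours used for jumps, the number of colours is at most
  \[
    D+\frac s{10}+\frac s{50}+2\ell+8\leq D+s-2=\nu . \qedhere
  \]
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:diam}}
\label{sec:proof}

Complete graphs need only one colour, so we may assume $D\geq2$. Take $\eta$
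and $s_0$ from Proposition~\ref{p:middle}. We may decrease $\eta$ and then
increase $s_0$.

Suppose that $s\geq s_0$, so that $\nu\geq s_0$ as well. If $s\leq\eta\nu$,
then $\rc(G)\leq\nu$ by Proposition~\ref{p:middle}. Otherwise
\[
  D<(1-\eta)\nu+2\leq(1-\eta/2)\nu,
\]
and $\rc(G)\leq\nu$ by Proposition~\ref{p:small}. This proves
Theorem~\ref{t:diam}, and also Theorem~\ref{t:main} for $s\geq s_0$. For
$s<s_0$, Theorem~\ref{t:main} is Proposition~\ref{p:large}. \qed

\section{Sharpness}
\label{sec:sharp}

Let $r(n,k)$ be the largest rainbow connection number of a $k$-connected graph
with $n\geq k+2$ vertices. The following lower bound is a minor variant of the
construction in~\cite{EHK}. Arrange the vertices in a sequence of layers. The
first and the last layer are single vertices, and between them are
$\lfloor(n-2)/k\rfloor$ layers of size at least $k$. Join any two vertices in
the same layer or in consecutive layers. This graph is $k$-connected, and its
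diameter shows that
\[
  r(n,k)\geq\Bigl\lfloor\frac{n-2}k\Bigr\rfloor+1
  =\Bigl\lceil\frac{n-1}k\Bigr\rceil .
\]
Together with Theorem~\ref{t:main}, this gives:

\begin{corollary}\label{c:exact}
  Let $0<\eps\leq1/2$, $n\geq k+2$ and $k\geq K(\eps)\log n$. Then $r(n,k)$
  equals $\lceil(n-1)/k\rceil$ or $\lceil(n-1)/k\rceil+1$. If the remainder
  of $n$ modulo $k$ lies between $2$ and $(1-\eps)k$, then
  \[
    r(n,k)=\Bigl\lceil\frac nk\Bigr\rceil .
  \]
\end{corollary}

Among the pairs $(n,k)$ with $k<n\leq n_0$, at most
$\eps n_0^2+O_\eps(n_0\log n_0)$ fail the conditions of the last statement.
Hence $r(n,k)=\lceil n/k\rceil$ for almost all pairs. Moreover, when
$k/\log n\to\infty$, we have $r(n,k)\leq n/k+1+o(1)$. The constant 1 cannot be
lowered, because $r(n,k)\geq n/k+1-2/k$ whenever $k$ divides $n-2$.

Our results leave Conjecture~\ref{c:LL} open for $3\leq k<K\log n$, apart from
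the graphs covered by Proposition~\ref{p:small}. For larger $k$, they leave it
open only when $n$ is equal to or slightly below a multiple of $k$ and the
diameter is $n/k-O(1)$. This includes $n=2k$, where the conjecture is a special
case of the question of Caro et al.~\cite{CLRTY} whether minimum degree $n/2$
forces $\rc(G)\leq2$; see~\cite{BBF} for recent progress. In the proofs, the
logarithm enters only through union bounds, which suggests the following step
towards the conjecture.

\begin{problem}
  Does Theorem~\ref{t:main} remain true if the condition
  $k\geq K(\eps)\log n$ is replaced by $k\geq K(\eps)$?
\end{problem}

\end{document}
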